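# A short proof of the relaxation theorem for the Anzellotti pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crasta and De Cicco identified the relaxation of $\int_A\varphi\, b(x,v)\cdot\nabla v\,dx$ with the integral of $\varphi$ against the pairing measure $(b(\cdot,u),Du)$. Their proof uses a coarea formula for the pairing, a representation by cylindrical averages, and blow-up. We give a short direct proof: one integration by parts removes the gradient from the functional, and what remains is continuous. As stated, the original theorem lacks a boundary hypothesis and a growth hypothesis, and we give counterexamples for both. For the whole domain and for bounded Lipschitz subdomains, we prove the formula in every case in which it holds as an identity of functionals.

## 1. Setting and results

Let $\Omega\subset\mathbb R^N$ be open, let $b:\Omega\times\mathbb R\to\mathbb R^N$, and write $b_t=b(\cdot,t)$. We assume throughout:

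* **(H1)** $b$ is Borel, locally bounded in $\Omega\times\mathbb R$, and continuous in $t$ for a.e. $x$.
* **(H2)** There is $\sigma\in L^1_{\rm loc}(\Omega)$ such that, for every $t$, $\operatorname{div}b_t\in L^1_{\rm loc}(\Omega)$ and $|\operatorname{div}b_t|\le\sigma$ a.e.

These are assumptions (i)–(iv) of [CD2], with Lipschitz continuity in $t$ weakened to continuity. Let $d(x,t)$ be a jointly Borel version of $\operatorname{div}b_t(x)$. For example, take $\lim_j\operatorname{div}(\rho_j*b_t)(x)$ where this limit exists and is finite, and $0$ elsewhere. Here $\rho_j$ are standard mollifiers.

Put
$$X=BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega),\qquad W=W^{1,1}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega).$$
For $\varphi\in C^1_c(\Omega)$ and an open set $A\subseteq\Omega$, define
$$h_\varphi=\operatorname{div}_x(\varphi b)=\varphi d+b\cdot\nabla\varphi,$$
$$F_\varphi(v,A)=\int_A\varphi\,b(x,v)\cdot\nabla v\,dx,\qquad G_\varphi(u,A)=-\int_A\int_0^{u(x)}h_\varphi(x,t)\,dt\,dx .$$
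For $u\in X$, the **pairing** $\mu_u=(b(\cdot,u),Du)$ is by definition the distribution $\psi\mapsto G_\psi(u,\Omega)$; see [CD2, Remark 3.2]. It is a Radon measure, a fact we reprove below.

The **relaxed functional** is
$$\overline F_\varphi(u,A)=\inf\Big\{\liminf_n F_\varphi(v_n,A):\ v_n\in W,\ v_n\to u\Big\}.$$
We call the sequences in this infimum *admissible*. We treat two convergences together and attach an exponent $p$ to each:

* weak\* convergence in $BV_{\rm loc}(\Omega)$, that is, $L^1_{\rm loc}$ convergence with gradients bounded in $L^1_{\rm loc}$, with $p=N$;
* convergence in $L^1_{\rm loc}(\Omega)$, with $p=\infty$.

### Previous results

Anzellotti [A] introduced the pairing for fields independent of $t$. Crasta and De Cicco [CD1] introduced the nonlinear version. De Cicco and Leoni [DL] proved a chain rule and semicontinuity results in $W^{1,1}$ for fields with integrable divergence.

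The main theorem of Crasta and De Cicco [CD2, Theorem 7.1] asserts that, if $\sigma\in L^p_{\rm loc}(\Omega)$, then for every $\varphi$ and every open $A$,
$$\overline F_\varphi(u,A)=\int_A\varphi\,d\mu_u\qquad\text{for all }u\in X.\tag{1}$$
Its proof treats the jump and Cantor parts separately, by the blow-up method of Fonseca and Leoni [FL]. It identifies their densities through a representation of $\mu_u$ by cylindrical averages. That representation rests on a coarea formula for the pairing, on the chain rule and trace theory of [CD1], and on unpublished results of Anzellotti.

Crasta, De Cicco and Malusa [CDM] recall the theorem in the form $A=\Omega$. They prove a relaxation formula for bounded fields with measure divergence, under a different convergence that controls precise values. I know of no simpler proof of (1) in the literature, and of no published correction.

### The statement needs two corrections

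Theorem 7.1 of [CD2] cannot be proved verbatim. Both examples below satisfy all its hypotheses, with $\Omega=\mathbb R^N$ and $\sigma=0$.

**Example 1 (flux through $\partial A$).** Let $b\equiv e_1$ and $A=\{x_1>0\}$. Choose $\varphi$ with $c=\int\varphi(0,x')\,dx'>0$. For each $M>0$, the functions $v_n=M(1-n|x_1|)^+$ are uniformly bounded and tend to $0$ in both senses, and
$$F_\varphi(v_n,A)=-Mn\int_{\{0<x_1<1/n\}}\varphi\,dx\longrightarrow-Mc .$$
Thus $\overline F_\varphi(0,A)=-\infty$, whereas $\mu_0=0$.

**Example 2 (growth in $t$).** Let $N\ge2$, $b(x,t)=te_1$ and $A=\Omega$. Let $\varphi=x_1$ on the unit ball $B_1$, and let $0\ne f\in C_c^\infty(B_1)$. The functions $v_n=Mn^{N/2}f(nx)$ satisfy $\|v_n\|_1=O(n^{-N/2})$ and $\|\nabla v_n\|_1=O(n^{1-N/2})$. So they tend to $0$ in both senses, but
$$F_\varphi(v_n,\Omega)=-\tfrac12\int v_n^2\,\partial_1\varphi\,dx=-\tfrac12M^2\int f^2dx .$$
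Again $\overline F_\varphi(0,\Omega)=-\infty$.

Both problems concern [CD2, Proposition 6.1]. It is stated for $A=\Omega$ but used for every $A$, and its proof does not estimate the term $b\cdot\nabla\varphi$ along unbounded sequences.

### Results

Example 1 is excluded by asking that $\varphi b_t$ have zero normal trace on $\partial A$, in the usual weak sense:

**(Z)** For a.e. $t$ and every $w\in W^{1,1}(A)\cap L^\infty(A)$,
$$\int_A\big(\varphi\,b_t\cdot\nabla w+w\,h_\varphi(\cdot,t)\big)\,dx=0 .$$

Condition (Z) is automatic when $A=\Omega$. More generally, it holds for an arbitrary open set $A$ if $\varphi=0$ on $\Omega\cap\partial A$ (Step 0 below).

**Theorem 1.** *Assume (Z). Suppose that $\sigma\in L^p_{\rm loc}(\Omega)$ and that $|b(x,t)|\le\beta(x)$ for some $\beta\in L^p_{\rm loc}(\Omega)$. Then (1) holds.*

*If admissible sequences are also required to be locally uniformly bounded, then (1) holds under (Z) alone.*

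The hypothesis involving $\beta$ is automatic when $b$ does not depend on $t$. It is also automatic if "locally bounded" in [CD2] is read as "bounded on $K\times\mathbb R$ for every compact $K\subset\Omega$".

The second theorem is not needed for the first. It shows how far (1) extends.

**Theorem 2.**

*(a) Assume (Z), with no further hypothesis on $\sigma$ or on the growth of $b$. Then either (1) holds, or $\overline F_\varphi(\cdot,A)\equiv-\infty$ on $X$.*

*(b) If $A$ is bounded with Lipschitz boundary, then (1) implies (Z).*

*Consequently, if $A=\Omega$ or $A$ is a bounded Lipschitz set, then (1) holds if and only if (Z) holds and $\overline F_\varphi(0,A)>-\infty$.*

For irregular $A$, I do not claim that (Z) is necessary.

**What is new.** The new points are the direct proof of Theorem 1, the corrections to the statement, and Theorem 2. The proof uses no blow-up, coarea formula, cylindrical averages or decomposition of $Du$. It quotes no result about pairings or divergence-measure fields.

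For $A=\Omega$ it needs only basic measure theory, mollification, truncation and Sobolev's inequality. For general $A$ it also uses the textbook approximation theorem [AFP, Theorem 3.9]:

> If $A$ is open and $u\in BV(A)$, there are $w_k\in C^\infty(A)$ with $w_k\to u$ in $L^1(A)$ and $\int_A|\nabla w_k|\,dx\to|Du|(A)$.

Several ingredients have precedents. The identity in Step 1 is a form of the chain rule of [DL], proved here with the ramp test functions familiar from conservation laws. Obtaining continuity from such an identity is the idea of [DL] and [CD2, Proposition 6.1]. The cut-off argument in Step 3 goes back to [A].

## 2. Proof of Theorem 1

Fix $\varphi$ and $A$, and write $F,G,\overline F,h$ when they are understood. Let $K=\operatorname{spt}\varphi$, and fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Multiplying a function by $\zeta$ changes neither $F$ nor $G$.

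On $K\times[-m,m]$ we have $|h|\le|\varphi|\sigma+C_m$, and this bound is in $L^1(K)$. Dominated convergence therefore gives:

**(C)** If $u_n\to u$ in $L^1(A\cap K)$ and the $u_n$ are uniformly bounded there, then $G(u_n)\to G(u)$.

For $u\in X$, set $u^j=\rho_j*(u\mathbf 1_{\Omega_j})$, where the open sets $\Omega_j\Subset\Omega$ increase to $\Omega$. These functions are smooth and locally uniformly bounded, and they converge to $u$ in both senses.

### Step 0. If $\varphi=0$ on $\Omega\cap\partial A$, then (Z) holds.

The identity $\int_A(b_t\cdot\nabla f+f\,d(\cdot,t))\,dx=0$ holds for $f\in C^\infty_c(A)$. By mollification it holds for bounded $f\in W^{1,1}(A)$ with compact support in $A$.

Take $f=w\varphi_\delta$, where $\varphi_\delta=\operatorname{sign}(\varphi)(|\varphi|-\delta)^+$. This is allowed because $\{x\in A:|\varphi(x)|\ge\delta\}$ is compact. As $\delta\to0$, we have $\varphi_\delta\to\varphi$ uniformly and $\nabla\varphi_\delta=\mathbf 1_{\{|\varphi|>\delta\}}\nabla\varphi\to\nabla\varphi$ boundedly a.e. The limit identity is (Z).

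### Step 1. Under (Z), $F=G$ on $W^{1,1}(A)\cap L^\infty(A)$ and on $W$.

Let $v\in W^{1,1}(A)\cap L^\infty(A)$ and $r_\varepsilon(s)=\min\{1,s^+/\varepsilon\}$. Put
$$w_t=r_\varepsilon(v-t)-r_\varepsilon(-t).$$
Then $|w_t|\le\min\{1,|v|/\varepsilon\}$ and $\nabla w_t=\varepsilon^{-1}\mathbf 1_{\{v-\varepsilon<t<v\}}\nabla v$. Also $w_t=0$ for $|t|>\|v\|_\infty+\varepsilon$.

Insert $w_t$ in (Z), integrate in $t$, and apply Fubini's theorem:
$$\int_A\varphi\Big(\frac1\varepsilon\int_{v(x)-\varepsilon}^{v(x)}b(x,t)\,dt\Big)\cdot\nabla v\,dx=-\int_A\int_{\mathbb R}w_t(x)\,h(x,t)\,dt\,dx .$$
As $\varepsilon\to0$, the average on the left tends to $b(x,v(x))$ for a.e. $x$, and $w_t(x)\to\mathbf 1_{\{t<v(x)\}}-\mathbf 1_{\{t<0\}}$. Dominated convergence gives $F(v)=G(v)$. For $v\in W$, apply this to $\zeta v$.

### Step 2. $\overline F=G$ on $X$.

By Step 1 and (C), $F(u^j)=G(u^j)\to G(u)$. Hence
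$$\overline F(u)\le G(u).\tag{2}$$
For the reverse inequality it suffices, by Step 1, to show that $G(v_n)\to G(u)$ for every admissible sequence. For locally uniformly bounded sequences this is (C).

Otherwise we use $|h|\le g:=|\varphi|\sigma+|\nabla\varphi|\beta\in L^p(K)$, which gives
$$|G(v_n)-G(u)|\le\int_K g\,|v_n-u|\,dx .$$
If $p=\infty$, the right side tends to $0$. If $p=N$, then for every $M>0$ it is at most
$$M\|v_n-u\|_{L^1(K)}+\|(g-M)^+\|_{L^N(K)}\,\|v_n-u\|_{L^{N/(N-1)}(K)},$$
where $N/(N-1)=\infty$ if $N=1$. The last norm is bounded in $n$, by Sobolev's inequality applied to $\zeta(v_n-u)$. Let $n\to\infty$ and then $M\to\infty$.

### Step 3. $G(u)=\int_A\varphi\,d\mu_u$.

For $\psi\in C_c^1(\Omega)$, Steps 0 and 1 and (C) give $G_\psi(u,\Omega)=\lim_jF_\psi(u^j,\Omega)$. For $\psi$ supported in a fixed compact set, this limit is bounded in absolute value by $C\|\psi\|_\infty$. By the Riesz theorem, $\mu_u$ is a Radon measure and
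$$\int_\Omega\psi\,d\mu_u=G_\psi(u,\Omega)\qquad\text{for all }\psi\in C^1_c(\Omega).\tag{3}$$
**This completes the proof when $\operatorname{spt}\varphi\subset A$, in particular when $A=\Omega$.**

For general $A$, replace $u$ by $\zeta u$. This does not change $\mu_u$ near $K$, and now $u\in BV(A)\cap L^\infty(A)$. Take the approximations of [AFP, Theorem 3.9] and truncate them at $\pm\|u\|_\infty$. We obtain uniformly bounded $w_k\in W^{1,1}(A)$ with
$$w_k\to u\ \text{ in }L^1(A),\qquad\limsup_k\int_A|\nabla w_k|\,dx\le|Du|(A).\tag{4}$$

Let $\eta\in C_c^\infty(A)$ with $0\le\eta\le1$. Steps 0 and 1, (C) and (3), applied to $\eta\varphi$, give
$$F_{\eta\varphi}(w_k,A)\to\int_A\eta\varphi\,d\mu_u .$$
By (4) and the lower semicontinuity inequality $\int\eta\,d|Du|\le\liminf_k\int\eta|\nabla w_k|\,dx$,
$$\limsup_k|F_{(1-\eta)\varphi}(w_k,A)|\le C\int_A(1-\eta)\,d|Du|,$$
with $C$ independent of $\eta$. Adding the two pieces and letting $\eta\uparrow\mathbf 1_A$, we get
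$$F(w_k)\to\int_A\varphi\,d\mu_u.\tag{5}$$
Under (Z), Step 1 and (C) also give $F(w_k)=G(w_k)\to G(u)$. This proves Step 3, and Steps 2 and 3 give (1). ∎

**Remark (arbitrary $A$ and $\varphi$).** The proof of (5) used neither (Z) for $\varphi$ nor any growth hypothesis. So for every open $A$ and every $\varphi$, the number $\int_A\varphi\,d\mu_u$ is the limit of $F_\varphi(\cdot,A)$ along every uniformly bounded sequence satisfying (4).

Under the hypotheses of Theorem 1 on $\sigma$ and $\beta$, the relaxed functionals also recover the pairing on every open set, without (Z). Indeed, if $\eta_k\in C_c^\infty(A)$ and $0\le\eta_k\uparrow\mathbf 1_A$, then Theorem 1 and dominated convergence give
$$\int_A\varphi\,d\mu_u=\lim_k\overline F_{\eta_k\varphi}(u,A).$$

## 3. Proof of Theorem 2

### Part (a)

Step 1, inequality (2) and Step 3 need only (Z). So if (1) fails, there are $u\in X$, $\delta>0$ and an admissible sequence $v_n\to u$ with
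$$G(v_n)\le G(u)-2\delta\qquad\text{for all }n .$$
After multiplying by $\zeta$, we may assume that $u$ and the $v_n$ vanish outside $S=\operatorname{spt}\zeta$. Then $v_n\to u$ in $L^1(\Omega)$. In the weak\* case we also have $\Lambda:=\sup_n\|\nabla v_n\|_{L^1(\Omega)}<\infty$.

By (C), the loss of energy comes from the large values of $v_n$. We transplant these values onto any other function.

**Claim.** *For every $z\in W$ and $\varepsilon>0$ there are $z'\in W$ and an index $n$ such that*
$$\|z'-z\|_{L^1(\Omega)}\le\varepsilon,\qquad|\nabla z'|\le|\nabla z|+4|\nabla v_n|,\qquad G(z')\le G(z)-\delta .$$

Choose $m>0$ with $|z|\le m$ and $2|u|\le m$ a.e. on $S$. Set
$$\theta_n=\min\{1,(|v_n|/m-1)^+\},\qquad z_n=(1-\theta_n)z+\theta_nv_n\in W .$$
We have $|\nabla\theta_n|\le|\nabla v_n|/m$. Moreover $\nabla\theta_n=0$ a.e. outside $\{m<|v_n|<2m\}$, and on that set $|v_n-z|\le3m$. Hence
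$$|\nabla z_n|\le|\nabla z|+4|\nabla v_n| .$$

Next, $z_n=z$ where $|v_n|\le m$. Elsewhere,
$$|z_n-z|\le2|v_n|\le4|v_n-u| .$$
Thus $\|z_n-z\|_{L^1(\Omega)}\to0$.

Let $T$ be truncation at $\pm2m$. Where $|v_n|\ge2m$ we have $z_n=v_n$. On the rest of $S$, both functions take values in $[-2m,2m]$. Since $G$ involves no derivatives of its argument, (C) gives
$$G(z_n)-G(v_n)=G(Tz_n)-G(Tv_n)\longrightarrow G(z)-G(u).$$
Therefore $\limsup_nG(z_n)\le G(z)-2\delta$. Taking $z'=z_n$ with $n$ large proves the claim.

Now fix $y\in X$ and $k\in\mathbb N$. Starting from the mollification $y^j$, apply the claim $k$ times in succession with $\varepsilon=1/j$. We obtain $\tilde y^j\in W$ with
$$\|\tilde y^j-y^j\|_{L^1(\Omega)}\le k/j,\qquad F(\tilde y^j)=G(\tilde y^j)\le G(y^j)-k\delta .$$
In the weak\* case, the $L^1$ norm of the gradient on any compact set has increased by at most $4k\Lambda$. So in both cases $(\tilde y^j)_j$ is admissible for $y$, and
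$$\overline F(y)\le G(y)-k\delta .$$
Since $k$ is arbitrary, $\overline F(y)=-\infty$. ∎

### Part (b)

For $v\in W$ put $\Phi(v)=F(v)-G(v)$. For any $\eta\in C^\infty_c(A)$, Steps 0 and 1 applied to $\eta\varphi$ give
$$\Phi(v)=F_{(1-\eta)\varphi}(v,A)-G_{(1-\eta)\varphi}(v,A).$$
Hence $\Phi$ takes the same value on two functions that agree in $A$ outside a compact subset of $A$.

Fix $t,s\in\mathbb R$ and $w\in C_c^\infty(\mathbb R^N)$. Set
$$\lambda_n=\min\{1,(2-n\operatorname{dist}(\cdot,\partial A))^+\},\qquad v_n=t+s\lambda_nw .$$
Since $A$ is bounded and Lipschitz, the set $\{\operatorname{dist}(\cdot,\partial A)<2/n\}$ has measure $O(1/n)$. So the $v_n$ are uniformly bounded and converge in both senses to the constant $t$. Near $\partial A$ they equal $t+sw$, so $\Phi(v_n)=\Phi(t+sw)$.

For the constant function $t$, Step 1 gives $G_\psi(t,\Omega)=F_\psi(t,\Omega)=0$ for all $\psi$. Thus $\mu_t=0$, and (1) gives $\overline F(t)=0$. Using (C), we obtain
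$$\begin{aligned}0\le\lim_nF(v_n)&=G(t)+\Phi(t+sw)\\&=s\int_A\varphi\,b(x,t+sw)\cdot\nabla w\,dx+\int_A\int_t^{t+sw(x)}h(x,\tau)\,d\tau\,dx .\end{aligned}$$

Almost every $t$ is a Lebesgue point of the locally integrable map $\tau\mapsto h(\cdot,\tau)\in L^1(A)$. For such $t$, replacing $h(x,\tau)$ by $h(x,t)$ in the last term causes an error of at most
$$\int_{|\tau-t|\le|s|\|w\|_\infty}\|h(\cdot,\tau)-h(\cdot,t)\|_{L^1(A)}\,d\tau=o(|s|).$$
Together with the continuity of $b$ in its second variable, this yields
$$0\le s\int_A\big(\varphi\,b_t\cdot\nabla w+w\,h(\cdot,t)\big)\,dx+o(|s|)\qquad(s\to0).$$
Since $s$ can have either sign, the integral vanishes.

Finally, because $A$ is bounded and Lipschitz, every $w\in W^{1,1}(A)\cap L^\infty(A)$ is the limit, in $W^{1,1}(A)$ and a.e., of a uniformly bounded sequence in $C_c^\infty(\mathbb R^N)$. To see this, extend $w$ with compact support, truncate and mollify. Passing to the limit gives (Z). ∎
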